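\documentclass[10pt]{article}

\usepackage{times}
\usepackage{amsmath,amsthm,amssymb,mathtools,url}

\newcommand{\U}{\mathbb{U}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\two}{\mathbf{Bool}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fib}{\mathsf{F}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ov}{\overline}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\rfl}{\mathsf{reflect}}
\newcommand{\rfy}{\mathsf{reify}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\sem}[1]{[\![ #1 ]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
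\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Relational Parametricity in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the relations in Reynolds' theory of parametricity are allowed to have witnesses, the witnesses must be related in turn, and a hierarchy of higher relations appears. Sojakova and Johann built a model of System F from the first two dimensions of this hierarchy, and conjectured that cubes with faces, degeneracies and connections account for parametricity in all higher dimensions.

We construct, over any impredicative universe, a $p$-dimensional parametric model of System F for every $p \leq \infty$. Its types and terms commute with faces, degeneracies, both connections, symmetries and reversals, and for $p=\infty$ no level is proof-irrelevant. The construction uses relations of all finite shapes. We determine exactly when cubes alone suffice: the fibration of all $p$-dimensional cubical functors interprets $\forall$-types for every $p$ if there is one connection, only for $p \leq 2$ if there are two, and only for $p=1$ if there is none. Finally, we prove that all these models are fully complete at prenex types. The proof also applies to Reynolds' model and to the parametric PER model.
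\end{abstract}

\section{Introduction}

Reynolds~\cite{rey83} explained the uniformity of polymorphic programs by letting each type of System F act on relations as well as on sets. Two results carry his theory. The \emph{Abstraction Theorem} says that terms respect the action on relations, and the \emph{Identity Extension Lemma} says that this action sends equalities to equalities. If a relation may have several witnesses for one pair of elements, then the proof that a polymorphic function respects relations becomes part of the function, and it should be uniform too. Ghani, Nordvall Forsberg and Orsanigo~\cite{gfo16,ors17} expressed this by \emph{2-relations}, which fill squares of relations. A relation gives rise to a 2-relation in four ways, by two \emph{degeneracies} and two \emph{connections}, and identity extension now asks that types commute with all four.

Sojakova and Johann~\cite{sj18} gave a general definition of a parametric model, and constructed such a model in type theory from proof-relevant relations and proof-irrelevant 2-relations. They closed with the conjecture that the cubical hierarchy yields an analogous notion in each dimension. Their earlier paper~\cite{js17} defines $p$-dimensional parametric models for all $p \leq \infty$, without connections; the models it exhibits, those of Reynolds and of Bainbridge \emph{et al.}~\cite{bfss90}, have $p=1$. Cubes of all dimensions also occur in the semantics of parametricity for predicative dependent type theories~\cite{nvd17,ch21,moe21}. The conjecture is stated informally, and we read it as an existence problem:

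\begin{center}
\emph{Does the two-dimensional model have an analogue in every dimension?}
\end{center}

The difficulty lies in identity extension for $\forall$-types. A witness for a $\forall$-type over a cube $A$ has one component for each map from a cube into $A$. Identity extension along a degeneracy or connection $\sigma : A \to B$ requires the components at $u$ and $u'$ to agree whenever $\sigma u = \sigma u'$. We show that this is guaranteed just when $u$ and $u'$ are linked by homotopies of a certain kind. With both connections $\wedge$ and $\vee$ available, the equation
\[ (x \vee y) \wedge 1 = 1 \wedge (x \vee y) \]
gives two maps out of the square that cannot be linked. The model of~\cite{sj18} does not notice, because its squares are proof-irrelevant. Its direct generalization fails from dimension three on.

There are two remedies. One is to give up a connection. The other, which gives up nothing, is to supply the missing homotopies by admitting relations whose shape is any finite poset with a least element. The resulting model is parametric over cubes in the same sense in which the two-dimensional model of~\cite{sj18} is parametric over reflexive graphs. Both remedies use the view of identity extension as \emph{discreteness} of a presheaf, which we take from Atkey, Ghani and Johann~\cite{agj14} and Nuyts, Vezzosi and Devriese~\cite{nvd17}. The closest precedent for our Theorem~\ref{thm:suff} is Nuyts' proof that discrete types are closed under dependent products~\cite[Lemma 4.2.6]{nuy17}. His cubes have diagonals, which those of~\cite{sj18} do not.

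We then ask what the polymorphic functions of these models are. Plotkin~\cite{plo80} and Jung and Tiuryn~\cite{jt93} characterized $\lambda$-definability using Kripke relations, and Atkey~\cite{atk09} used Kripke parametricity to identify the elements of the type of higher-order abstract syntax. Hyland, Robinson and Rosolini~\cite{hrr90} treated algebraic types in PER models, and Abramsky and Lenisa~\cite{al99} obtained full completeness at all prenex types from a special linear combinatory algebra. We show that at prenex types binary relations already force definability. \smallskip

\noindent In summary, we prove the following:
\emph{\begin{itemize}
\item For every $1 \leq p \leq \infty$ there is a $p$-dimensional parametric model of System F with both connections, symmetries and reversals (Theorem~\ref{thm:main}).
\item The existence of $\forall$-types is governed by a combinatorial condition on shapes (Theorems~\ref{thm:suff} and~\ref{thm:obstr}), which we decide for every combination of these cubical operations in every dimension (Theorem~\ref{thm:class}).
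\item In all these models, and in Reynolds' model and the parametric PER model, the elements of a closed prenex type are exactly its closed terms modulo $\beta\eta$ (Theorem~\ref{thm:full} and Corollary~\ref{cor:full}).
\end{itemize}}

\paragraph{Type-Theoretic and Fibrational Preliminaries}
We use the meta-theory of~\cite{sj18}, the extensional Calculus of Inductive Constructions with an impredicative universe $\U$. Types in $\U$ are \emph{small}, and a \emph{proposition} is a small type with at most one element. A product of small types over an arbitrary type is small. All arguments take place in this theory, and the objects and morphisms of our fibrations are closed terms. They can equally be read in the category of $\omega$-sets, with $\U$ the $\omega$-set of PERs. The negative results use only that the two elements of $\two$ differ.

Following~\cite{sj18}, a \emph{$\lambda^\to$-fibration} is a split fibration whose base has the natural numbers as objects, with $0$ terminal, $1$ a split generic object and $k+1$ a product of $k$ and $1$, and whose fibers have cartesian closed structure preserved by reindexing. It is \emph{split} if this preservation is strict. It is a \emph{$\lambda 2$-fibration} if weakening along each projection $k+1 \to k$ has a right adjoint $\forall_k$, and the Beck--Chevalley maps $f^*\forall_l P \to \forall_k (f \times \id)^*P$ are invertible for all $f : k \to l$. Every $\lambda 2$-fibration gives a sound model of System F~\cite{see87,sj18}.

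\section{Shapes and Higher Relations}

A proof-relevant relation is a span of small types, that is, a functor to $\U$ from the poset $\Lambda = \{0 > * < 1\}$. A square of relations with a filler is a functor on $\Lambda^2$. With relations presented in this way, every cubical operation is precomposition with a monotone map. We begin by isolating the maps that behave well.

\begin{definition}
A \emph{shape} $I$ is a decidable partial order on a set $\{0,\ldots,n\}$ with a least element, its \emph{root} $r$. For $x \in I$, let $I_x$ be the shape obtained from $\up x = \{y \mid y \geq x\}$ by renumbering its elements in numerical order. The inclusion $\delta_x : I_x \to I$ is a \emph{face map}. We write $\dim I$ for the number of steps in a longest chain of $I$, and $\dim x$ for $\dim I_x$.
\end{definition}

The numbering only serves to make identities and composites of face maps be face maps on the nose. We number products lexicographically, so that the faces of $\Lambda^n$ are again powers of $\Lambda$. The one-point shape is $\mathbf{1}$.

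\begin{definition}\label{def:adm}
A monotone map $u : I \to J$ is \emph{admissible} if, for all $x \in I$ and $j \geq ux$, the subposet $\Phi_u(x,j) = \{ y \geq x \mid uy = j\}$
\begin{itemize}
\item[(a)] is connected, and
\item[(b)] contains a point $y$ such that $u$ restricts to an isomorphism $\up y \to \up j$.
\end{itemize}
A \emph{degeneracy} is an admissible map that preserves the root.
\end{definition}

Admissibility is a strengthened, finite form of local connectedness for geometric morphisms~\cite{bp80}. Our degeneracies will include the connections and all isomorphisms. Face maps are admissible. If $u$ is admissible, then for each $x$ there is a unique $u_x : I_x \to J_{ux}$ with $u\delta_x = \delta_{ux}u_x$, and it is a degeneracy.

\begin{lemma}\label{lem:adm}
Admissible maps are closed under products and composition. Every degeneracy has an admissible section, and $\dim ux \leq \dim x$ for admissible $u$.
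\end{lemma}

\begin{proof}
Both conditions hold componentwise for a product. For a composite $wu$, the set $\Phi_{wu}(x,k)$ is the union of the nonempty connected sets $\Phi_u(x,j)$, where $j$ ranges over the connected set $\Phi_w(ux,k)$. If $j \leq j'$, then each $y \in \Phi_u(x,j)$ lies below a point of $\Phi_u(x,j')$, since $\Phi_u(y,j')$ is nonempty. This gives (a). For (b), choose first $j$ and then $y$ as in (b). For a degeneracy $I \to J$, condition (b) at the two roots embeds $J$ as a set $\up y \subseteq I$. This is a section, and it shows $\dim J \leq \dim I$. Apply this to $u_x$ for the last claim.
\end{proof}

\begin{definition}
Let $\Sh$ be the category of shapes and admissible maps. A \emph{shape category} is a subcategory $\square \subseteq \Sh$ with decidable membership that contains $\Lambda$ and, with each object $I$, the maps $\delta_x$ and $I \to \mathbf{1}$; with each map $u$, the maps $u_x$; and with each degeneracy, a section of it.
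\end{definition}

By Lemma~\ref{lem:adm}, $\Sh$ is itself a shape category.

\begin{example}[Cubes]\label{ex:cubes}
Let $\wedge,\vee : \Lambda^2 \to \Lambda$ and $\neg : \Lambda \to \Lambda$ be minimum, maximum and $x \mapsto 1-x$, computed by reading $*$ as $\frac12$. These are the two \emph{connections} and the \emph{reversal}. Fix $\Sigma \subseteq \{\wedge,\vee,\neg,\mathsf{sym}\}$; see~\cite{bm17} for such varieties of cubes. If $\Sigma$ contains $\neg$ and one connection then the other is definable, and we assume it is in $\Sigma$ too.

A \emph{term} is built from variables by the operations in $\Sigma$, without constants. For $1 \leq p \leq \infty$, the category $\square^p_\Sigma$ has the objects $\Lambda^n$ for finite $n \leq p$. Its morphisms are the functions $(u_1,\ldots,u_n) : \Lambda^m \to \Lambda^n$ in which each $u_i$ is $0$, $1$ or a term, no variable occurs twice in the tuple, and, unless $\mathsf{sym} \in \Sigma$, the variables occur in their given order. These compose, since constants can be simplified away.

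A term has value $*$ at the root. So each morphism is a tuple of terms, which preserves the root, followed by a face map. A tuple of terms is a composite, within $\square^p_\Sigma$, of isomorphisms, \emph{elementary projections}, which delete one coordinate, and \emph{elementary connections}, which apply $\wedge$ or $\vee$ to two adjacent coordinates. It has a section, because fixing all but one variable of a term suitably leaves that variable or its negation.

To see that $\square^p_\Sigma$ is a shape category, it remains by Lemma~\ref{lem:adm} and duality to check that $\wedge$ is admissible. On proper faces it is an isomorphism or has constant value $0$ or $1$. At the root, its fibers over $*$, $0$, $1$ are connected, and the points $(*,1)$, $(0,0)$, $(1,1)$ witness (b).
\end{example}

\begin{definition}
Let $1 \leq p \leq \infty$. The category $\X_p(I)$ of \emph{relations of shape $I$} has as objects the functors $R : I \to \U$ such that, for each $x$, the maps $R(x) \to R(y)$ with $y \geq x$ and $\dim y < p$ are jointly injective. Its morphisms are the natural transformations. We write $\M_p(I)$ for its groupoid of isomorphisms, $b|_y$ for the image of $b \in R(x)$ in $R(y)$, and $u^*R$ for $R \circ u$.
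\end{definition}

Thus relations are proof-relevant below dimension $p$ and proof-irrelevant from dimension $p$ on. For $p = \infty$ there is no condition.

\begin{lemma}\label{lem:ccc}
Each $\X_p(I)$ is cartesian closed. For admissible $u : I \to J$, precomposition is a cartesian closed functor $u^* : \X_p(J) \to \X_p(I)$, and it preserves the structure strictly if $u$ is a face map.
\end{lemma}

\begin{proof}
By (b), each $j \geq ux$ has a preimage $y \geq x$ of the same dimension, so $u^*$ preserves the injectivity condition. Finite products are pointwise. Let $(R \Rightarrow S)(x)$ be the small type of natural transformations $\delta_x^*R \to \delta_x^*S$. This is the usual exponential of functors. It inherits the injectivity condition from $S$, and it commutes strictly with face maps.

The comparison $u^*(R \Rightarrow S) \to (u^*R \Rightarrow u^*S)$ is, at $x$, the action of $u_x^*$ on morphisms. So it suffices to show that $w^*$ is full and faithful for each degeneracy $w$. Given $\alpha : w^*R \to w^*S$, naturality gives $\alpha_y = \alpha_{y'}$ when $y \leq y'$ and $wy = wy'$. The fibers of $w$ are nonempty and connected, so $\alpha_y = \beta_{wy}$ for a unique family $\beta$. This family is natural because every inequality $j \leq j'$ lifts along $w$.
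\end{proof}

\section{Cartesian Closed Fibrations of Higher Relations}

Fix a shape category $\square$ and $1 \leq p \leq \infty$. As in the categorical and proof-relevant models of~\cite{sj18}, types act on isomorphisms, preserve faces strictly, and preserve all other operations up to coherent isomorphism.

\begin{definition}\label{def:functor}
A \emph{$\square$-functor} $F$ of arity $k$ consists of functors $F_I : \M_p(I)^k \to \M_p(I)$ for $I \in \square$, and natural isomorphisms
\[ \varepsilon_u : u^*F_J(\ov{R}) \to F_I(u^*\ov{R}) \qquad (u : I \to J \text{ in } \square), \]
such that $\varepsilon_{uw} = \varepsilon_w \circ w^*\varepsilon_u$, and $\varepsilon_u$ is the identity if $u$ is a face map. A \emph{morphism} $F \to G$ is a family of maps $F_I(\ov{R}) \to G_I(\ov{R})$ in $\X_p(I)$ that is natural in $\ov{R} \in \M_p(I)^k$ and commutes with the $\varepsilon_u$. These form a category $\T_k$.
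\end{definition}

The isomorphisms $\varepsilon_u$ are the Identity Extension Lemma in all dimensions, and the components of a morphism are the Abstraction Theorem in all dimensions.

If $G \in \T_l$ and $\ov{F} \in \T_k^l$, the \emph{substitution} $G \circ \ov{F} \in \T_k$ has components $G_I \circ \ov{F}_I$ and isomorphisms $G_I(\varepsilon_u^{\ov{F}}) \circ \varepsilon_u^G$. It acts on morphisms by whiskering. Substitution is strictly associative by functoriality, and the projections are its units. Taking tuples $\ov{F} \in \T_k^l$ as the morphisms $k \to l$ of a base category, we obtain a split fibration $\Fib(\square,p)$ with fibers $\T_k$ and split generic object $1$.

\begin{lemma}\label{lem:arrow}
$\Fib(\square,p)$ is a split $\lambda^\to$-fibration. For shape categories $\square' \subseteq \square$, restriction $\Fib(\square,p) \to \Fib(\square',p)$ preserves all of this structure strictly.
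\end{lemma}

\begin{proof}
Put $(F \Rightarrow G)_I(\ov{R}) = F_I(\ov{R}) \Rightarrow G_I(\ov{R})$, with isomorphisms acting by conjugation. Its $\varepsilon_u$ is the comparison map of Lemma~\ref{lem:ccc} followed by $(\varepsilon^F_u)^{-1} \Rightarrow \varepsilon^G_u$, which is the identity for face maps. It is the unique map that commutes with evaluation, $\varepsilon_u^F$ and $\varepsilon_u^G$. Hence it is natural and satisfies the composition law, and evaluation is a morphism. The componentwise currying of a morphism is a morphism, since the required equations can be checked after uncurrying. Finite products are treated in the same way, with projections in place of evaluation. All these formulas commute strictly with substitution and restriction.
\end{proof}

\begin{example}[Cubes, continued]
The category $\square^1_\emptyset$ indexes reflexive graphs. The fibration $\Fib(\square^1_\emptyset,p)$ is the fibration $\Fib(\mathcal{R})$ of~\cite{sj18}, where $\mathcal{R}$ consists of small types and spans (jointly injective if $p=1$) and all isomorphisms are relevant. The fibration $\Fib(\square^2_{\{\wedge,\vee\}},2)$ is their two-dimensional model $\Fib_{\mathit{2D}}$, with relations presented as spans instead of families.
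\end{example}

The next definition is that of~\cite{sj18} when $\square = \square^1_\emptyset$.

\begin{definition}\label{def:model}
A \emph{parametric model of System F over $(\square,p)$} is a $\lambda 2$-fibration with a morphism of $\lambda^\to$-fibrations to $\Fib(\square,p)$ that is an equivalence on the fibers over $0$.
\end{definition}

To construct quantifiers we use a second description of $\T_k$. Let $\G_k$ be the category whose objects are pairs $(I,\ov{R})$ with $I \in \square$ and $\ov{R} \in \X_p(I)^k$. A morphism $(I,\ov{R}) \to (J,\ov{S})$ is a pair $(u,i)$ of a map $u : I \to J$ in $\square$ and an isomorphism $i : u^*\ov{S} \to \ov{R}$. Composition is $(u,i)(w,i') = (uw, i' \circ w^*i)$. For a presheaf $P : \G_k^{\mathrm{op}} \to \U$ we abbreviate $P(u,\id)$ to $P(u)$.

\begin{definition}
A presheaf $P : \G_k^{\mathrm{op}} \to \U$ is \emph{discrete} if
\begin{itemize}
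\item[(D1)] $P(u)$ is bijective whenever $u$ is a degeneracy, and
\item[(D2)] on each $P(I,\ov{R})$, the maps $P(\delta_x)$ with $\dim x < p$ are jointly injective.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:psh}
$\T_k$ is isomorphic to the category of discrete presheaves on $\G_k$. Substitution of $\ov{F}$ corresponds to precomposition with the functor
\[ (I,\ov{R}) \mapsto (I,\ov{F}_I\ov{R}), \qquad (u,i) \mapsto (u,\ov{F}_I(i) \circ \varepsilon_u). \]
\end{lemma}

\begin{proof}
Given $F$, put $P(I,\ov{R}) = F_I(\ov{R})(r)$, and let $(u,i)$ act by
\[ F_J(\ov{S})(r) \longrightarrow F_J(\ov{S})(ur) \xrightarrow{\ \varepsilon_u\ } F_I(u^*\ov{S})(r) \xrightarrow{F_I(i)} F_I(\ov{R})(r). \]
This is functorial by naturality and the composition law. For a degeneracy the first arrow is an identity, which gives (D1). Condition (D2) is the injectivity condition at the root.

Given a discrete $P$, put $F_I(\ov{R})(x) = P(I_x,\delta_x^*\ov{R})$. Inequalities $x \leq y$ act through the face maps $I_y \to I_x$, and an isomorphism $i$ acts through $(\id,\delta_x^*i)$. By (D2) this is an object of $\X_p(I)$. Let $\varepsilon_u$ be $P(u_x)$ at $x$. It is natural by functoriality of $P$ and invertible by (D1). It satisfies the two laws because $(uw)_x = u_{wx}w_x$, and $u_x = \id$ for a face map $u$.

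The same formulas apply to morphisms. The constructions are mutually inverse because $\square$-functors and their morphisms commute strictly with $\delta_x^*$, so that their data at $x \in I$ are their data at the root of $I_x$. The claim about substitution is read off from the displayed action.
\end{proof}

We identify the two categories from now on. Weakening is precomposition with the functor $\G_{k+1} \to \G_k$ that forgets the last relation.

\section{Parametric Models in Every Dimension}

We now state the condition on shapes that governs $\forall$-types.

\begin{definition}\label{def:htpy}
Let $\sigma : A \to B$ be a degeneracy and $v : C \to B$ a map in $\square$. A \emph{lift} of $v$ is a map $u : C \to A$ in $\square$ with $\sigma u = v$. A \emph{homotopy} between lifts $u_0$ and $u_1$ consists of a degeneracy $\tau : D \to C$, two sections $d_0,d_1$ of $\tau$, and a map $H : D \to A$, all in $\square$, such that
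\[ \sigma H = v\tau, \qquad Hd_0 = u_0, \qquad Hd_1 = u_1. \]
We call $\sigma$ \emph{$p$-connected} if, whenever $\dim C < p$, any two lifts of any $v : C \to B$ are joined by a finite chain of homotopies.
\end{definition}

\begin{theorem}\label{thm:suff}
If every degeneracy of $\square$ is a composite of $p$-connected degeneracies, then $\Fib(\square,p)$ is a $\lambda 2$-fibration.
\end{theorem}

\begin{proof}
\emph{The adjoint.} For a presheaf $P$ on $\G_{k+1}$, let $(\Pi P)(A,\ov{R})$ be the type of families
\[ \phi(u,S) \in P(C,u^*\ov{R},S) \qquad (u : C \to A \text{ in } \square,\ S \in \X_p(C)) \]
such that $P(w,(\id,j))\,\phi(u,S) = \phi(uw,S')$ for all $w : C' \to C$ in $\square$ and all isomorphisms $j : w^*S \to S'$. It is small by impredicativity. A morphism $(a,i)$ sends $\phi$ to the family $(u,S) \mapsto P(\id,(u^*i,\id))\,\phi(au,S)$.

Evaluation $\phi \mapsto \phi(\id,S)$ is a natural map from the weakening of $\Pi P$ to $P$. A natural map $\eta$ from the weakening of a presheaf $Q$ to $P$ factors through it by $q \mapsto \big((u,S) \mapsto \eta_{C,u^*\ov{R},S}(Q(u)q)\big)$, and naturality forces this formula. So $\Pi$ is right adjoint to weakening on presheaves.

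The Beck--Chevalley map for $\ov{F}$ takes a family with values in $P(C,u^*\ov{F}_A\ov{R},S)$ to one with values in $P(C,\ov{F}_C u^*\ov{R},S)$, by applying $P(\id,(\varepsilon_u,\id))$ to each component. Applying $\varepsilon_u^{-1}$ instead inverts it. It remains to show that $\Pi P$ is discrete when $P$ is.

\emph{Condition (D2).} By (D2) for $P$, a family $\phi$ is determined by its components $\phi(u,S)$ with $\dim C < p$. Such a map $u$ factors through $\delta_{ur}$, and $\dim ur < p$ by Lemma~\ref{lem:adm}. So $\phi$ is determined by its restrictions to faces of dimension less than $p$.

\emph{Condition (D1).} It suffices to treat a $p$-connected $\sigma : A \to B$. Let $s$ be a section. Then $(\Pi P)(s)$ is a left inverse of $(\Pi P)(\sigma)$. It is a right inverse if
\[ \phi(s\sigma u,S) = \phi(u,S) \]
for all $\phi \in (\Pi P)(A,\sigma^*\ov{R})$, all $u : C \to A$ with $\dim C < p$, and all $S$. Both $u$ and $s\sigma u$ are lifts of $v = \sigma u$, so we need only show $\phi(u_0,S) = \phi(u_1,S)$ for a homotopy as in Definition~\ref{def:htpy}. Consider
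\[ z = \phi(H,\tau^*S) \in P(D,\tau^*v^*\ov{R},\tau^*S). \]
Then $P(d_t)z = \phi(u_t,S)$ for $t = 0,1$. On this type $P(d_0)$ and $P(d_1)$ are left inverses of the same bijection $P(\tau)$, so they agree.
\end{proof}

When all shapes are available, homotopies can be built from pullbacks.

\begin{proposition}\label{prop:sh}
In $\Sh$, every degeneracy is $p$-connected for every $p$.
\end{proposition}

\begin{proof}
Let $\sigma : A \to B$ be a degeneracy, let $v : C \to B$ be admissible, and put $b = vr$. For $a_0 \in \sigma^{-1}(b)$, let $L(a_0)$ be the set of lifts $u$ with $ur \geq a_0$. It is nonempty: by (b) there is $a \geq a_0$ with $\sigma : \up a \cong \up b$, and we can compose $v$ with the inverse. Moreover $L(a_1) \subseteq L(a_0)$ if $a_0 \leq a_1$, and $\sigma^{-1}(b)$ is connected. So it suffices to find a homotopy between any $u_0,u_1 \in L(a_0)$.

Give $W = \{(c,a) \in C \times A \mid a \geq a_0,\ vc = \sigma a\}$ the product order. Its root is $(r,a_0)$. We claim that its projection $\pi$ to $C$ is admissible. For $c' \geq c$ we have
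\[ \Phi_\pi((c,a),c') = \{c'\} \times \Phi_\sigma(a,vc'), \]
which is connected. If $a' \in \Phi_\sigma(a,vc')$ satisfies $\sigma : \up a' \cong \up vc'$, then $\pi : \up(c',a') \cong \up c'$. The projection to $A$ is admissible by the same argument with $v$ in place of $\sigma$.

Let $\Theta$ be the poset with a root $*$ and three maximal points $0,1,2$. Put
\[ D = \{ (c,a,t) \in W \times \Theta \mid a = u_tc \text{ if } t \in \{0,1\} \}, \]
with the product order and any numbering. It has the root $(r,a_0,*)$. Let $\tau$ and $H$ be its projections to $C$ and $A$. We check Definition~\ref{def:adm} for both at $x = (c,a,t)$; the condition at $x$ depends only on the restriction to $\up x$.
\begin{itemize}
\item If $t = 2$, they restrict to the projections of $W$.
\item If $t \in \{0,1\}$, then $\up x \cong \up c$, and they restrict to the identity and to $u_t$.
\item If $t = *$, then each set $\Phi$ contains copies of the corresponding set for $W$ at the levels $*$ and $2$. The first copy is connected, and every $(c',a',t') \in \Phi$ lies above its point $(c',a',*)$. This gives (a). The second copy contains a witness for (b).
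\end{itemize}
So $H$ is admissible and $\tau$ is a degeneracy. For $t \in \{0,1\}$, the map $d_t(c) = (c,u_tc,t)$ is an isomorphism onto $\up(r,u_tr,t)$ and is therefore admissible. The equations $\tau d_t = \id$, $Hd_t = u_t$ and $\sigma H = v\tau$ hold by construction.
\end{proof}

This gives our main theorem.

\begin{theorem}[Parametricity in all dimensions]\label{thm:main}
For every $1 \leq p \leq \infty$, the fibration $\Fib(\Sh,p)$ is a $\lambda 2$-fibration, and restriction makes it a parametric model of System F over $(\square,p)$ for every shape category $\square$. In particular, it is a sound model, parametric in the sense of~\cite{sj18}, in which:
\begin{itemize}
\item every type acts on cubical relations of each finite dimension $n \leq p$, commuting strictly with faces, and up to coherent isomorphism with degeneracies, both connections, symmetries and reversals;
\item every term is a natural transformation that commutes with all these operations.
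\end{itemize}
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:suff} and Proposition~\ref{prop:sh}. Restriction is a morphism of $\lambda^\to$-fibrations by Lemma~\ref{lem:arrow}. For any $\square$, the category $\G_0 = \square$ has the terminal object $\mathbf{1}$, and each map $I \to \mathbf{1}$ is a degeneracy. So a discrete presheaf $P$ on $\G_0$ is isomorphic to the constant presheaf on $P(\mathbf{1})$. Constant presheaves are discrete, since every shape has a point of dimension $0$. Evaluation at $\mathbf{1}$ is thus an equivalence from $\T_0$ to the category of small types. It commutes with restriction, so restriction is an equivalence over $0$. For the last claims take $\square = \square^1_\emptyset$, and $\square = \square^p_\Sigma$ with $\Sigma = \{\wedge,\vee,\neg,\mathsf{sym}\}$.
\end{proof}

\section{Purely Cubical Models}

We now determine when the cubical fibration is itself a model. This needs a converse to Theorem~\ref{thm:suff}. It would not be enough to show that $\Pi P$ can fail to be discrete, since $\forall$ might be given by another formula. The following theorem excludes every formula.

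\begin{theorem}\label{thm:obstr}
Let $\sigma : A \to B$ be a degeneracy and $v : C \to B$ a map in $\square$, with $\dim C < p$. Suppose $\chi$ is a nonconstant function from the lifts of $v$ to $\two$ that takes equal values on homotopic lifts. Then $\Fib(\square,p)$ is not a $\lambda 2$-fibration.
\end{theorem}

\begin{proof}
\emph{Recovering maps from relations.} For each shape $K$ fix an injective monotone map $\nu : K \to \nat$. Let $N_K(x) = \{0,\ldots,\nu x\}$, with inclusions as transition maps. These are injective, so $N_K \in \X_p(K)$. Say that $a : I \to K$ in $\square$ \emph{describes} $R \in \X_p(I)$ if, for every $x$, the double negation of ``$R(x)$ is in bijection with $N_K(ax)$'' holds. This is a proposition, it is invariant under isomorphisms of $R$, and $a$ describes $a^*N_K$.

Since equality in $K$ is decidable, at most one map $I \to K$ describes $R$. If $a$ describes $R$, then $aw$ describes $w^*R$. In particular, if $w$ has a section $s$ and $a'$ describes $w^*R$, then $a's$ describes $R$, and $a' = a'sw$ by uniqueness. It follows that
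\[ Q(I,R,R') = \{ a : I \to A \mid a \text{ describes } R' \text{ and } \sigma a \text{ describes } R \}, \]
with the action $a \mapsto aw$, is a discrete presheaf of propositions on $\G_2$.

\emph{The type to be quantified.} Let $Z(I,R,S)$ consist of those $x \in I$ for which there is a degeneracy $\tau^x : I_x \to C$, necessarily unique, such that $\tau^x$ describes $\delta_x^*S$ and $v\tau^x$ describes $\delta_x^*R$. For $w : J \to I$ in $\square$, the observations above, applied to the degeneracy $w_x$, give
\begin{equation}\label{eq:Z}
x \in Z(J,w^*R,w^*S) \iff wx \in Z(I,R,S),
\end{equation}
and in that case $\tau^x = \tau^{wx}w_x$. Let $P(I,R,S)$ be the type of functions $f : Z(I,R,S) \to \two$ with $f(x) = f(y)$ whenever $x \leq y$. By~\eqref{eq:Z}, precomposition makes $P$ a presheaf on $\G_2$.

It satisfies (D1), because a degeneracy has nonempty connected fibers and lifts inequalities. For (D2), let $x \in Z(I,R,S)$, and let $d$ be a section of $\tau^x$. By~\eqref{eq:Z} for $w = \delta_xd$, the point $y = wr$ is in $Z(I,R,S)$. We have $y \geq x$ and $\dim y \leq \dim C < p$, and $f(x) = f(y)$ is determined by $P(\delta_y)f$.

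\emph{A morphism that records $\chi$.} Define $\eta_{I,R,R',S} : Q(I,R,R') \to P(I,R,S)$ by
\[ \eta(a)(x) = \chi(a\delta_xd), \qquad d \text{ a section of } \tau^x \text{ in } \square. \]
Both $\sigma a\delta_x$ and $v\tau^x$ describe $\delta_x^*R$, so they are equal. Hence $a\delta_xd$ is a lift of $v$, and any two choices of $d$ give homotopic lifts. So $\eta(a)(x)$ is well defined. If $x \leq y$ in $Z(I,R,S)$ and $\delta : I_y \to I_x$ is the face map, then $\tau^y = \tau^x\delta$. A section $d$ of $\tau^y$ thus gives a section $\delta d$ of $\tau^x$, and $\eta(a)(x) = \eta(a)(y)$. Likewise, in the situation of~\eqref{eq:Z}, a section $d$ of $\tau^x$ gives a section $w_xd$ of $\tau^{wx}$, and $\eta(aw)(x) = \eta(a)(wx)$. So $\eta$ is a morphism in $\T_3$.

\emph{The contradiction.} Suppose $\Fib(\square,p)$ is a $\lambda 2$-fibration. Put $V = \forall_1P \in \T_1$, with counit $e_{I,R,S} : V(I,R) \to P(I,R,S)$. By the adjunction for $\forall_2$ and Beck--Chevalley for the projection $(R,R') \mapsto R$, there is a morphism $\theta_{I,R,R'} : Q(I,R,R') \to V(I,R)$ with
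\[ \eta_{I,R,R',S} = e_{I,R,S} \circ \theta_{I,R,R'}. \]
We have $\id_A \in Q(A,\sigma^*N_B,N_A)$. Since $V$ is discrete, $\theta(\id_A) = V(\sigma)\psi$ for some $\psi \in V(B,N_B)$. Each lift $u$ lies in $Q(C,v^*N_B,u^*N_A)$, and naturality gives $\theta(u) = V(u)V(\sigma)\psi = V(v)\psi$. The root lies in $Z(C,v^*N_B,N_C)$ with $\tau^r = \id$. Taking $S = N_C$, we obtain
\[ \chi(u) = \eta(u)(r) = e_{C,v^*N_B,N_C}\big(V(v)\psi\big)(r). \]
The right-hand side does not depend on $u$, although $\chi$ is nonconstant.
\end{proof}

In $\omega$-sets, Theorems~\ref{thm:suff} and~\ref{thm:obstr} together say that $\Fib(\square,p)$ is a $\lambda 2$-fibration if and only if every degeneracy is $p$-connected. Indeed, chains of homotopies can be found by search if they exist, and otherwise a component of the finite set of lifts provides $\chi$. For cubes we give the homotopies and the invariants explicitly, so the next result holds in the type theory itself.

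\begin{theorem}[Classification of cubical models]\label{thm:class}
Let $1 \leq p \leq \infty$, and let $c$ be the number of connections in $\Sigma$. Then $\Fib(\square^p_\Sigma,p)$ is a $\lambda 2$-fibration if and only if
\[ c = 0 \text{ and } p = 1, \qquad\text{or}\qquad c = 1, \qquad\text{or}\qquad c = 2 \text{ and } p \leq 2. \]
\end{theorem}

\begin{proof}
For the positive cases we apply Theorem~\ref{thm:suff} to the generators in Example~\ref{ex:cubes}. Lifts along isomorphisms are unique. All homotopies below have $\dim D \leq \dim C + 1 \leq p$, so they lie in $\square^p_\Sigma$.

\emph{The case $p=1$.} The only other generator is $\Lambda \to \mathbf{1}$, and $C = \mathbf{1}$. The two lifts are joined by $H = \id_\Lambda$.

\emph{Elementary projections, for $c \geq 1$.} By duality assume $\wedge \in \Sigma$. Given $u$ with $u_i \neq 0$, insert a new variable $z$ immediately after the variables used in $u_1,\ldots,u_i$ (or first, if there are none). Let $\tau$ delete $z$, and obtain $H$ from $u$ by replacing $u_i$ with $u_i \wedge z$. The sections $z = 1$ and $z = 0$ give $u$ and $u[u_i \coloneqq 0]$. We call this \emph{contracting} $u_i$. If $\sigma$ deletes coordinate $i$, then contraction is a homotopy from any lift of $v$ to the unique lift with $u_i = 0$.

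\emph{Elementary connections.} By duality let $\sigma$ apply $\wedge$ to the coordinates $i$ and $i+1$. A lift is determined by a pair with $u_i \wedge u_{i+1} = v_i$. If $v_i = 1$, the lift is unique. If $v_i = 0$, one member of the pair is $0$, and contracting the other is a homotopy to the pair $(0,0)$. Suppose now that $v_i$ is a term.

If $c = 1$, then $\neg \notin \Sigma$, so $u_i$ and $u_{i+1}$ are possibly empty meets of variables. Suppose $u_{i+1} = y \wedge m$. Replace the variable $y$ by two adjacent variables $y_0,y_1$, and let $\tau$ substitute $y_0 \wedge y_1$ for $y$. Let $H$ agree with $u$ except for the pair $(u_i \wedge y_0,\ y_1 \wedge m)$. Then $\sigma H = v\tau$. The sections $(y_0,y_1) = (1,y)$ and $(y,1)$ give $u$ and the lift with the pair $(u_i \wedge y,\ m)$. Repeating this, we reach the pair $(v_i,1)$.

If $c = 2$ and $p = 2$, then $\sigma = \wedge$, $C = \Lambda$, and $v$ is $\id$ or $\neg$. The two lifts $(v,1)$ and $(1,v)$ are sections of $\tau = v\sigma$, and $H = \id$ is a homotopy between them.

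For the negative cases we apply Theorem~\ref{thm:obstr}.

\emph{The case $c = 0$, $p \geq 2$.} Take $\sigma = v : \Lambda \to \mathbf{1}$, and let $\chi(u)$ say whether $u : \Lambda \to \Lambda$ is constant. All terms are literals. In a homotopy, $\tau$ is a literal in some variable $z$, and a section $d$ of $\tau$ is constant in exactly the coordinates other than $z$. So $Hd$ is nonconstant if and only if $H$ is a literal in $z$, and this does not depend on $d$.

\emph{The case $c = 2$, $p \geq 3$.} Take $\sigma = \wedge$ and $v = \vee$, so that $\dim C = 2 < p$. Let $\chi(u)$ say whether the first component of $u$ is the constant $1$. This separates the lifts $(x \vee y,1)$ and $(1,x \vee y)$. In a homotopy we have
\[ H_1 \wedge H_2 = \tau_1 \vee \tau_2, \]
where $\tau_1,\tau_2$ are terms. Call this function $f$. A term without repeated variables takes both Boolean values, so $f$ does, and neither $H_i$ is $0$. We claim that one of them is $1$.

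Otherwise both are terms. Divide the variables into a $2 \times 2$ array of blocks so that $H_i$ depends only on row $i$ and $\tau_j$ only on column $j$. Choose Boolean assignments $a = (a_{ij})$ with $H_1(a) = H_2(a) = 0$ and $b = (b_{ij})$ with $\tau_1(b) = \tau_2(b) = 1$. Then $f$ is $0$ on any assignment that shares a row with $a$, and $1$ on any that shares a column with $b$. Consider
\[ m = \begin{pmatrix} a_{11} & b_{12} \\ b_{21} & a_{22} \end{pmatrix}. \]
Each row of $m$ extends to an assignment sharing a column with $b$, so $H_1(m) = H_2(m) = 1$. Each column of $m$ extends to an assignment sharing a row with $a$, so $\tau_1(m) = \tau_2(m) = 0$. Thus $f(m)$ is both $1$ and $0$, which proves the claim.

If $H_1 = 1$, then $Hd$ has first component $1$ for every section $d$ of $\tau$. If $H_2 = 1$, then $H_1 = v\tau$, and $Hd$ has first component $v$ for every such $d$. So $\chi$ is invariant under homotopy.
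\end{proof}

\begin{remark}
In finite dimension the top level has to be proof-irrelevant: if $p > n$, then $\Fib(\square^n_\Sigma,p)$ is never a $\lambda 2$-fibration. Take $\sigma : \Lambda \to \mathbf{1}$ and $C = \Lambda^n$. Every degeneracy onto $C$ in $\square^n_\Sigma$ is bijective, so homotopic lifts are equal, and Theorem~\ref{thm:obstr} applies to any nonconstant $\chi$.
\end{remark}

\section{Full Completeness at Prenex Types}

In this section $T$, $\sigma$ and $\tau$ range over \emph{simple types}, built by $\to$ from $\alpha_1,\ldots,\alpha_k$. In any of our models, the elements of $\forall\ov{\alpha}.T$ correspond by adjunction to morphisms $t : 1 \to \sem{T}$ in $\T_k$. Write $\sigma(\ov{R})$ for $\sem{\sigma}_I(\ov{R})$. Then $t$ is a family of elements $t_{I,\ov{R}} \in T(\ov{R})(r)$ compatible with the morphisms of $\G_k$. For a tuple $Y$ of small types, seen as relations of shape $\mathbf{1}$, we write $\sigma(Y)$ for the usual full type hierarchy and $t_Y \in T(Y)$ for the component of $t$. We assume that $\square$ is $\Sh$ or some $\square^p_\Sigma$.

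\begin{lemma}\label{lem:inv}
Let $\dim I < p$, let $\ov{R} \in \X_p(I)^k$, and let $Y$ be a $k$-tuple of small types. For each type variable $\alpha$ and $x \in I$, let $E^\alpha_x$ be a proposition-valued relation between $Y_\alpha$ and $R_\alpha(x)$, such that $a \mathrel{E^\alpha_x} b$ implies $a \mathrel{E^\alpha_y} b|_y$ for $y \geq x$. Extend $E$ to simple types by
\[ f \mathrel{E^{\sigma \to \tau}_x} h \iff \text{for all } y \geq x,\ a \mathrel{E^\sigma_y} b \text{ implies } f(a) \mathrel{E^\tau_y} h_y(b). \]
Then $t_Y \mathrel{E^T_r} t_{I,\ov{R}}$ for every $t : 1 \to \sem{T}$.
\end{lemma}

\begin{proof}
The spans $Y_\alpha \leftarrow E^\alpha_x \to R_\alpha(x)$ form relations $\ov{E}$ of shape $I \times \Lambda \in \square$. They lie in $\X_p(I \times \Lambda)$ because the spans are jointly injective. Their two faces of shape $I$ are the constant relations on $Y$, and $\ov{R}$. Using $\varepsilon$ for $I \to \mathbf{1}$, we can therefore regard $\sigma(\ov{E})$ as a family of spans $\sigma(Y) \leftarrow \sigma(\ov{E})(x,*) \to \sigma(\ov{R})(x)$. A map of jointly injective spans is a pair of maps preserving the associated relations. So, by induction on $\sigma$, these spans are jointly injective and represent $E^\sigma_x$. Since $t$ commutes with the two face maps and with $I \to \mathbf{1}$, the element $t_{I \times \Lambda,\ov{E}}$ lies over $(t_Y,t_{I,\ov{R}})$.
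\end{proof}

For $I = \mathbf{1}$ this is invariance under ordinary binary logical relations. To extract a term from $t$ we use the reflection and reification maps of Berger and Schwichtenberg~\cite{bs91}. We apply them to trees in which an abstraction has a separate body for every name \emph{and every value} of its variable. This is what lets us do without relations indexed by contexts.

\begin{definition}
Let $L = (L_\sigma)$ be a family of small types of \emph{labels}. The small types $\Tr_\sigma(L)$ are generated inductively by
\begin{itemize}
\item $\var(n,\ell) \in \Tr_\sigma(L)$, for $n \in \nat$ and $\ell \in L_\sigma$;
\item $\app_\sigma(d,e) \in \Tr_\tau(L)$, for $d \in \Tr_{\sigma \to \tau}(L)$ and $e \in \Tr_\sigma(L)$;
\item $\lam(g) \in \Tr_{\sigma \to \tau}(L)$, for $g : \nat \times L_\sigma \to \Tr_\tau(L)$.
\end{itemize}
Put $Y^L_\alpha = \Tr_\alpha(L)$. The maps $\rfl : \Tr_\sigma(L) \to \sigma(Y^L)$ and $\rfy : \sigma(Y^L) \to \Tr_\sigma(L)$ are identities at type variables, and at $\sigma \to \tau$ they are
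\begin{align*}
\rfl(d)(a) &= \rfl(\app_\sigma(d,\rfy\,a)), \\
\rfy(f) &= \lam\big((n,\ell) \mapsto \rfy(f(\rfl\,\var(n,\ell)))\big).
\end{align*}
If every $L_\sigma$ is a singleton, we write $L = 1$ and omit labels. A tree in $\Tr_\sigma(1)$ is read as a term of type $\sigma$, in typed variables $z_m$, by
\begin{gather*}
\rd_n(\var\,m) = z_m, \qquad \rd_n(\app_\sigma(d,e)) = \rd_n(d)\ \rd_n(e), \\
\rd_n(\lam\,g) = \lambda z_n.\,\rd_{n+1}(g\,n).
\end{gather*}
\end{definition}

\begin{theorem}[Full completeness]\label{thm:full}
Let $1 \leq p \leq \infty$, and let $\square$ be $\Sh$ or $\square^p_\Sigma$. For every simple type $T$, interpretation is a bijection from the closed simply typed terms of type $T$, modulo $\beta\eta$, to the morphisms $1 \to \sem{T}$ in $\T_k$.
\end{theorem}

\begin{proof}
We represent $\beta\eta$-classes by long normal forms. Given $t : 1 \to \sem{T}$, put $d^L = \rfy(t_{Y^L})$ and $M = \rd_0(d^1)$. We show that $M$ is closed and that $\sem{M} = t$.

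\emph{Step 1: comparing $d^L$ with $d^1$.} Let $\gamma = (\gamma_0,\ldots,\gamma_{n-1})$ be a list of pairs $(\sigma,\ell)$ with $\ell \in L_\sigma$. Define relations $\sim_\gamma$ between $\Tr_\tau(L)$ and $\Tr_\tau(1)$ by recursion, relating only the following pairs:
\begin{itemize}
\item $\var(m,\ell) \sim_\gamma \var(m)$ at type $\sigma$, if $m < n$ and $\gamma_m = (\sigma,\ell)$;
\item $\app_\sigma(d,e) \sim_\gamma \app_\sigma(d',e')$, if $d \sim_\gamma d'$ and $e \sim_\gamma e'$;
\item $\lam(g) \sim_\gamma \lam(g')$ at type $\sigma \to \tau$, if $g(m,\ell) \sim_\gamma g'(m)$ whenever $m < n$ and $\gamma_m = (\sigma,\ell)$.
\end{itemize}
Let $\approx$ be the logical relation that is $\sim_\gamma$ at type variables. By simultaneous induction on types, $d \sim_\gamma d'$ implies $\rfl\,d \approx \rfl\,d'$, and $a \approx a'$ implies $\rfy\,a \sim_\gamma \rfy\,a'$. The first implication uses the clause for $\app$, and the second those for $\var$ and $\lam$. Lemma~\ref{lem:inv} for $I = \mathbf{1}$ now gives
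\begin{equation}\label{eq:match}
d^L \sim_\gamma d^1 \qquad \text{for all } L \text{ and all } \gamma.
\end{equation}

\emph{Step 2: $M$ is closed.} Take $L = 1$, so that $\gamma$ is a list of types $\sigma_0,\ldots,\sigma_{n-1}$. We claim that if $e \sim_{\gamma'} e$ for all $\gamma'$ extending $\gamma$, then the free variables of $\rd_n(e)$ are among $z_m : \sigma_m$ for $m < n$. Use induction on $e$. For a variable take $\gamma' = \gamma$. For an application use the two subtrees. For $\lam(g)$ at type $\sigma \to \tau$ use $g(n)$ and the list $\gamma,\sigma$. By~\eqref{eq:match} the claim applies to $d^1$ and the empty list.

\emph{Step 3: evaluating $d^L$.} Fix $I$ with $\dim I < p$ and $\ov{R} \in \X_p(I)^k$. Take as labels the small types $L_\sigma = \sum_{y \in I}\sigma(\ov{R})(y)$. Define relations $\Downarrow_x$ between $\Tr_\sigma(L)$ and $\sigma(\ov{R})(x)$ by recursion on trees:
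\begin{itemize}
\item $\var(n,(y,b')) \Downarrow_x b$ iff $y \leq x$ and $b = b'|_x$;
\item $\app_\sigma(d,e) \Downarrow_x b$ iff there exist $h,b'$ with $d \Downarrow_x h$, $e \Downarrow_x b'$ and $b = h_x(b')$;
\item $\lam(g) \Downarrow_x h$ iff $g(n,(y,b)) \Downarrow_y h_y(b)$ for all $n$, all $y \geq x$ and all $b$.
\end{itemize}
Here existence is the usual impredicatively defined proposition. By induction on trees, $d \Downarrow_x b$ implies $d \Downarrow_y b|_y$ for $y \geq x$. Let $E$ be generated by $\Downarrow$ at type variables, as in Lemma~\ref{lem:inv}. We show by induction on types that
\[ d \Downarrow_x b \ \Longrightarrow\ \rfl(d) \mathrel{E_x} b, \qquad\qquad a \mathrel{E_x} b \ \Longrightarrow\ \rfy(a) \Downarrow_x b. \]
Both are trivial at type variables. At $\sigma \to \tau$, let $d \Downarrow_x h$, $y \geq x$ and $a \mathrel{E_y} b$. Then $\app_\sigma(d,\rfy\,a) \Downarrow_y h_y(b)$, and so $\rfl(d)(a) \mathrel{E_y} h_y(b)$. For the second implication let $f \mathrel{E_x} h$ and $y \geq x$. The element $a = \rfl\,\var(n,(y,b))$ satisfies $a \mathrel{E_y} b$, so $\rfy(f(a)) \Downarrow_y h_y(b)$, as the clause for $\lam$ requires. Lemma~\ref{lem:inv} now gives
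\begin{equation}\label{eq:eval}
d^L \Downarrow_r t_{I,\ov{R}}.
\end{equation}

\emph{Step 4: $M$ denotes $t$.} Let $x \in I$, and let $\gamma$ have the entries $(\sigma_m,(y_m,b_m))$ for $m < n$, with all $y_m \leq x$. Suppose that $e \Downarrow_x b$, that $e \sim_{\gamma'} e'$ for all $\gamma'$ extending $\gamma$, and that the free variables of $\rd_n(e')$ are among the $z_m : \sigma_m$. We claim that $b$ is the value of $\rd_n(e')$ at $x$ in the environment $z_m \mapsto b_m|_x$.

Use induction on $e$. If $e = \var(m,\ell)$, then $\gamma' = \gamma$ gives $e' = \var(m)$ and $\ell = (y_m,b_m)$, so $b = b_m|_x$. For an application use the two subtrees. If $e = \lam(g)$ at type $\sigma \to \tau$, then $e' = \lam(g')$, and $b$ is a natural transformation $h$. Let $y \geq x$ and $b' \in \sigma(\ov{R})(y)$. We have $g(n,(y,b')) \Downarrow_y h_y(b')$. We also have $g(n,(y,b')) \sim_{\gamma'} g'(n)$ for every $\gamma'$ extending $\gamma,(\sigma,(y,b'))$. By induction, $h_y(b')$ is the value of $\rd_{n+1}(g'n)$ at $y$ in the environment extended by $z_n \mapsto b'$. This says that $h$ is the value of $\lambda z_n.\,\rd_{n+1}(g'n)$, and proves the claim.

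By~\eqref{eq:match}, \eqref{eq:eval} and Step 2, the claim applies to $d^L$, $d^1$ and the empty list. So $t_{I,\ov{R}} = \sem{M}_{I,\ov{R}}$ whenever $\dim I < p$, and $t = \sem{M}$ by (D2).

\emph{Step 5: injectivity.} Let $N$ be a long normal form with free variables among $z_0,\ldots,z_{n-1}$. Interpret it over $Y^1$ in the environment $z_m \mapsto \rfl\,\var(m)$. Then $\rd_n(\rfy\sem{N}) = N$ up to renaming of bound variables, by induction on $N$. For $N = \lambda z_n.N'$, the left side unfolds to $\lambda z_n.\,\rd_{n+1}(\rfy\sem{N'})$. For $N = z_mN_1 \cdots N_j$ of variable type, $\sem{N}$ is the tree that applies $\var(m)$ to $\rfy\sem{N_1},\ldots,\rfy\sem{N_j}$. So a closed long normal form is determined by its interpretation.
\end{proof}

The bijection is constructed inside the type theory, so in $\omega$-sets it is a bijection of ordinary sets. Its proof also covers the two standard one-dimensional models.

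\begin{corollary}\label{cor:full}
In the models of Theorems~\ref{thm:main} and~\ref{thm:class}, in Reynolds' model as formulated in~\cite{sj18}, and in the parametric PER model~\cite{bfss90,sj18}, the elements of a closed type $\forall\ov{\alpha}.T$ with $T$ simple are exactly its closed terms modulo $\beta\eta$.
\end{corollary}

\begin{proof}
A closed long normal form of type $\forall\ov{\alpha}.T$ is the type abstraction of a simply typed one. So Theorem~\ref{thm:full} gives the claim for our models.

In Reynolds' model, an element amounts to a family $t_Y \in T(Y)$ that is invariant under the logical relations generated by proposition-valued binary relations. This is all that the proof above uses when $I = \mathbf{1}$, so $t_Y = \sem{M}_Y$ for every $Y$, with $M$ unique modulo $\beta\eta$.

In the PER model, an element is determined by such a family indexed by PERs and invariant under saturated relations. These are the arbitrary relations between sets of equivalence classes. The types $\Tr_\sigma(L)$ are PERs, and $\rfl$ and $\rfy$ are realizable, since they are defined in the type theory. The same proof for $I = \mathbf{1}$ applies when $\sim_\gamma$ and $\Downarrow$ are read as ordinary relations between equivalence classes.
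\end{proof}

\section{Discussion}

The conjecture of~\cite{sj18}, read as an existence problem, has two answers. If a model may carry more structure than the relations over which it is parametric, as their definition allows, then Theorem~\ref{thm:main} confirms it in every dimension. If the model must consist of all cubical functors with both connections, as $\Fib_{\mathit{2D}}$ does, then Theorem~\ref{thm:class} shows that dimension two is the last one. This second statement concerns the whole fibration. The type $P$ in Theorem~\ref{thm:obstr} is built by counting elements, and we do not claim that it is definable in System F.

Corollary~\ref{cor:full} shows that higher dimensions remove no elements from prenex types. It includes the type $\forall\alpha.((\alpha \to \alpha) \to \alpha) \to (\alpha \to \alpha \to \alpha) \to \alpha$, for which Atkey~\cite{atk09} used Kripke relations. The proof needs infinite types of trees, and it differs from~\cite{plo80,jt93} in using relations between different ground types. Some such use of infinite types is unavoidable: the families that are parametric over finite sets only include all profinite $\lambda$-terms~\cite{gmm23}.

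We leave two questions open. The first is whether the models $\Fib(\Sh,p)$ for different $p$ can be distinguished by a closed type of System F with a quantifier to the left of an arrow. The second is whether the construction has a counterpart in intensional type theory, where the connectedness in Definitions~\ref{def:adm} and~\ref{def:htpy} would presumably have to become contractibility.

\end{document}
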